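\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Order-invariant measures \\ on de Sitter causal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A growth process on a partially ordered set is order-invariant if, given the set of its
first $n$ elements, all admissible orders of their appearance are equally likely. We determine the
extreme order-invariant measures on the causal set obtained by Poisson sampling from de Sitter
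space, or from an asymptotically de Sitter Friedmann universe, in any dimension. Above an explicit
threshold for the density, they are almost surely in bijection with the probability measures on the
future conformal boundary of the spacetime, and they exhaust the Martin boundary. The threshold is
sharp.
\end{abstract}

\section{Introduction}

Let $\CC$ be a {\it causal set}, that is, a countably infinite partially ordered set in which every
element has finitely many predecessors. A subset of $\CC$ is a {\it down-set} if it contains the
predecessors of all its elements. Finite down-sets will be called {\it ideals}. A {\it growth
sequence} is a sequence $x_1,x_2,\dots$ of distinct elements such that $\{x_1,\dots,x_n\}$ is an
ideal for every $n$. A probability measure on growth sequences is {\it order-invariant} if the
probability of each initial segment $(x_1,\dots,x_n)$ depends only on the set $\{x_1,\dots,x_n\}$.

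The order-invariant measures form a convex set, and the basic problem is to find its extreme points.
For two disjoint chains the answer is de Finetti's theorem. For $\mathbb N^2$ it is Thoma's theorem
on the characters of the infinite symmetric group \cite{Th,VK}. For the binary tree the extremes
are indexed by the probability measures on its ends \cite{EGW}. The problem also enters the
classification of record-dependent measures by Gnedin and Gorin \cite{GG}. The boundary found there
is a cone, and each point of its base is the unique order-invariant measure on a chain with finite
antichains attached. Among the general results, uniqueness is known when every element is
incomparable with a bounded number of others \cite{Br,BL2}. Vershik \cite{V1} asked whether an
extreme measure is determined by the frequencies of infinite down-sets, and treated the
one-dimensional measures with distinct frequencies in \cite{V2}.

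Brightwell and Luczak \cite{BL1,BL2} developed the theory with other examples in mind. In the causal
set approach to gravity \cite{BLMS} a spacetime is replaced by a Poisson sample of its points with
the causal order, and order-invariance is the discrete form of general covariance \cite{RS}. The
question that motivated their work was whether an order-invariant process can produce causal sets
resembling our universe; see also \cite{BL3}. The classical growth models of \cite{RS} do not have
such continuum limits \cite{BG}, although simulations show some features of de Sitter
space~\cite{AR}.

Here we solve the boundary problem for Poisson samples of expanding universes with positive
cosmological constant. These include de Sitter space and the standard flat model of cosmology. Let
$d$ be the dimension of space, $\omega_d$ the volume of the unit ball in $\mathbb R^d$, and $c$ the
density of the sample in units of the de Sitter radius. Our main results (Theorems \ref{main} and
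\ref{martin}) say that for $c>d/\omega_d$, almost surely, the extreme order-invariant measures
correspond bijectively to the probability measures $m$ on the future conformal boundary. The
parameter $m$ is the limit distribution of the positions of $x_1,x_2,\dots$ in space. For
$c<d/\omega_d$ the statement is false. In particular, above the threshold these causal sets can be
grown covariantly, and Vershik's question has a positive answer for them. The flat Minkowski cone,
about which \cite{BL2,BL3} ask specifically, is not considered in this paper.

The existence of an order-invariant measure with a given $m$ is a compactness argument. The
substance of the result is uniqueness, which holds for all $m$ at once. Thus $m$ may be singular,
and it may be chosen after the sample so as to charge its most atypical places. In contrast to the
examples above, the order is not built from a tree or from finitely many chains, and no formula for
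the number of linear extensions is available.

The proof rests on a contraction property of the backward dynamics, which comes from the FKG
inequality. This inequality was applied to linear extensions by Shepp \cite{Sh2} and Fishburn
\cite{Fi}, and Bufetov and Gorin \cite{BuG} derived Thoma's theorem from a different stochastic
monotonicity. We show that the contraction is strict when two ideals differ in opposite ways at many
nearby places. This idea is borrowed from Liggett's treatment of the exclusion process \cite{Li}, and
we implement it by path coupling \cite{BD}. We then show that two growth processes with the same $m$
can differ macroscopically in no other way. This step uses random grids, as in \cite{NTV}, and
lattice animal estimates, as in \cite{CGGK}.

In Section \ref{S_conn} we return to records and to covariant growth.

\section{Poisson causal sets and families of balls}
\label{S_model}

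Fix $d\ge1$, and let $\Sigma$ be the Euclidean space $\mathbb R^d$, the hyperbolic space
$\mathbb H^d$ or the unit sphere $\mathbb S^d$. A Friedmann spacetime with finite future conformal
time is the product $(0,r_0)\times\Sigma$ with a metric $a(r)^2(-dr^2+d\sigma^2)$. Here $r$ is the
conformal time that remains, so it decreases towards the future, and $\{0\}\times\Sigma$ is the
future conformal boundary. We allow $r_0=\infty$, but require $r_0\le\pi$ for the sphere.

We identify the point $(r,\sigma)$ with the open ball in $\Sigma$ of radius $r$ and center $\sigma$.
The causal order then becomes reverse inclusion:
$$x\preceq y\quad\Longleftrightarrow\quad x\supset y.$$
Let $\CC$ be a Poisson process of balls with intensity $\rho(r)\,dr\,d\sigma$, ordered in this way.
Sampling with constant density in spacetime corresponds to $\rho$ proportional to $a^{d+1}$. Our
standing assumptions are
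\begin{equation}\label{assume}
\lim_{r\to0}r^{d+1}\rho(r)=c\in(0,\infty),\qquad
\int_\eps^{r_0}\rho(r)\,v(r)\,dr<\infty\quad\text{for all }\eps>0,
\end{equation}
where $v(r)$ is the volume of a ball of radius $r$.

For instance, $\Sigma=\mathbb H^d$, $r_0=\infty$, $\rho=c/\sinh^{d+1}r$ gives the interior of the
future light cone of a point in de Sitter space. The choice $\Sigma=\mathbb S^d$, $r_0=\pi/2$,
$\rho=c/\sin^{d+1}r$ gives the expanding half of de Sitter space. The flat and open Friedmann models
with matter, radiation and positive cosmological constant also satisfy \eqref{assume}.

For fixed $R$ and $\eps$ the ratio $v(r+R)/v(r)$ is bounded on $r\ge\eps$. Hence \eqref{assume}
implies that almost surely
\begin{equation}\label{LF}
\text{each bounded set meets finitely many balls of $\CC$ of radius at least $\eps$,}
\end{equation}
for every $\eps>0$. In particular $\CC$ is a causal set.

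Let $\MM(\CC)$ be the convex set of order-invariant measures on $\CC$. Convergence in $\MM(\CC)$
means convergence of the probabilities of all initial segments. As in \cite{BL2}, a growth sequence
need not exhaust $\CC$, and a measure is called {\it faithful} if almost every sequence does. We
write $\Prob(\Sigma)$ for the space of Borel probability measures on $\Sigma$ with the weak topology.

For a nonempty ideal $\lambda$, let $\mu^\lambda$ be the uniform distribution on its linear
extensions, and let $m_\lambda\in\Prob(\Sigma)$ be the empirical distribution of the centers of its
balls. We say that $\mu\in\MM(\CC)$ has {\it limit distribution} $m$ if
$$m_{\{x_1,\dots,x_n\}}\to m\qquad\mu\text{-almost surely}.$$

\section{Construction of the extreme measures}
\label{S_statement}

Put $c_*=d/\omega_d$. For a four-dimensional spacetime $c_*=9/(4\pi)$. This is the classical
threshold for covering by random balls \cite{Sh1,BE}: if $c>c_*$, then almost surely every point of
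$\Sigma$ lies in infinitely many balls of $\CC$. We recover this fact in Section \ref{S_geom}.

Let $c>c_*$ and $m\in\Prob(\Sigma)$. Draw independent points $\xi_1,\xi_2,\dots$ from $m$. Starting
with the empty set, form $\lambda_n$ by adding to $\lambda_{n-1}$ the largest unused ball of $\CC$
that contains $\xi_n$. Each $\lambda_n$ is an ideal, and $m_{\lambda_n}\to m$ by \eqref{LF}. This
process need not be order-invariant. We therefore forget the order of insertion, pass to
$\mu^{\lambda_n}$, and let $n\to\infty$. The following theorems show that the limit exists and that
all extreme measures arise in this way.

\begin{theorem}\label{main}
Let $c>c_*$. Almost every $\CC$ has the following properties.
\begin{itemize}
\item[\rm(i)] For every $m\in\Prob(\Sigma)$ there is exactly one order-invariant measure $\mu^m$
with limit distribution $m$.
\item[\rm(ii)] The map $m\mapsto\mu^m$ is a homeomorphism of $\Prob(\Sigma)$ onto the set of extreme
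points of $\MM(\CC)$.
\item[\rm(iii)] The measure $\mu^m$ is faithful if and only if the support of $m$ is $\Sigma$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{martin}
Let $c>c_*$. For almost every $\CC$ and every sequence of ideals with $|\lambda_n|\to\infty$, the
measures $\mu^{\lambda_n}$ converge to a probability measure on growth sequences if and only if
$m_{\lambda_n}$ converges to some $m\in\Prob(\Sigma)$. The limit is then $\mu^m$.
\end{theorem}

\begin{corollary}\label{mixture}
Let $c>c_*$. For almost every $\CC$, each $\mu\in\MM(\CC)$ has a unique representation
$\mu=\int\mu^m\,\Lambda(dm)$ with a probability measure $\Lambda$ on $\Prob(\Sigma)$.
\end{corollary}

Thus $\MM(\CC)$ is affinely isomorphic to de Finetti's simplex of exchangeable sequences with values
in $\Sigma$. The bound on the density cannot be lowered.

\begin{proposition}\label{sharp}
If $c<c_*$, then almost surely there is a point $\xi\in\Sigma$ such that no order-invariant measure
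has limit distribution $\delta_\xi$.
\end{proposition}

The proofs are completed in Section \ref{S_martin}.

\smallskip
\noindent{\bf Remark.} We do not describe the extreme measures for $c\le c_*$.

\section{The branching graph of ideals}
\label{S_graph}

The ideals of $\CC$ are the vertices of a graded graph. We call $y$ {\it addable} to an ideal $\nu$
if it is a minimal element of $\CC\setminus\nu$, and in this case we join $\nu$ to
$\nu+y:=\nu\cup\{y\}$. Growth sequences are the infinite paths of this graph, and order-invariant
measures are its central measures. The graph distance between $\lambda$ and $\lambda'$ is
$|\lambda\triangle\lambda'|$. Lipschitz functions will refer to this distance, and increasing
functions to inclusion. This section applies to any causal set.

For a finite poset $\lambda$, let $f_\lambda$ be a uniform random point of the polytope of
order-preserving maps $\lambda\to[0,1]$, and put
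$$\lambda[s]=\{x\in\lambda: f_\lambda(x)\le s\},\qquad 0\le s\le1 .$$
The polytope has volume $e(\lambda)/|\lambda|!$, where $e(\lambda)$ is the number of linear
extensions. The order of the values of $f_\lambda$ is a uniform linear extension. It is independent
of the set of values, which is a sample of $|\lambda|$ independent uniform variables. In particular
$|\lambda[s]|$ is binomial with mean $s|\lambda|$.

We use the FKG inequality in the following form \cite{KR}: under the uniform distribution on a
polytope of positive volume which is closed under coordinatewise maxima and minima, any two bounded
increasing functions are nonnegatively correlated.

\begin{lemma}\label{mono}
Let $f_\lambda$ be conditioned on lower bounds $f_\lambda(x)\ge a_x$, where $0\le a_x<1$.
\begin{itemize}
\item[\rm(i)] The restriction of $f_\lambda$ to an ideal $\nu\subset\lambda$ is stochastically
smaller than $f_\nu$ conditioned on the same bounds for $x\in\nu$.
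\item[\rm(ii)] The law of $f_\lambda$ is stochastically increasing in $(a_x)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i) the first law has a decreasing density with respect to the second, since this density is
proportional to the volume of the set of extensions to $\lambda$. In (ii), raising the bounds
amounts to conditioning on an increasing event. Both claims now follow from the FKG inequality.
\end{proof}

Let $\DD$ be a down-set. By (i) with $\nu=\lambda\cap\DD$,
\begin{equation}\label{binom}
|\lambda[s]\cap\DD|\ \text{ stochastically dominates }\ {\rm Bin}(|\lambda\cap\DD|,s).
\end{equation}
Taking expectations, dividing by $s$ and letting $s\to0$ gives, for any nonempty finite poset
$\lambda$,
\begin{equation}\label{first}
\mu^\lambda(x_1\in\DD)\ge|\lambda\cap\DD|/|\lambda|.
\end{equation}

For a function $g$ on ideals put $K_sg(\lambda)=\E\,g(\lambda[s])$.

\begin{lemma}\label{contract}
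If $g$ is $1$-Lipschitz, then $K_sg$ is $s$-Lipschitz.
\end{lemma}
\begin{proof}
By Lemma \ref{mono}(i), $K_s$ maps increasing functions to increasing functions. The functions
$|\lambda|\pm g(\lambda)$ are increasing, hence so are $s|\lambda|\pm K_sg(\lambda)$.
\end{proof}

It is convenient to run a measure $\mu\in\MM(\CC)$ in continuous time. Let $x_n$ be {\it born} at
the $n$th point of an independent Poisson process of rate one, and let $A_t$ be the ideal of elements
born by time $t$. By order-invariance $(A_t)$ is a Markov chain. Moreover, given $(A_t)_{t\ge T}$,
the ideal $A_{sT}$ is distributed as $A_T[s]$. The law of $A_t$ for a single $t>0$ determines $\mu$.

For two measures $\mu,\mu'\in\MM(\CC)$, with processes $A$ and $A'$, consider the Kantorovich
distance
\begin{equation}\label{W}
W(t)=\min\E|A_t\triangle A'_t|=\sup_g\big(\E g(A_t)-\E g(A'_t)\big).
\end{equation}
The minimum is over couplings and the supremum is over $1$-Lipschitz functions. Lemma
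\ref{contract} gives $W(sT)\le sW(T)$. We record the consequence.

\begin{corollary}\label{Wmono}
The ratio $W(t)/t$ is nondecreasing and at most $2$. Its limit as $t\to\infty$ is zero only if
$\mu=\mu'$.
\end{corollary}

\section{The law of large numbers}
\label{S_LLN}

In this section we use only property \eqref{LF} of $\CC$. For a bounded open set $O\subset\Sigma$,
let $\DD_O$ be the down-set of balls that meet $O$. For a finite set $S$ of minimal elements, let
$U_S$ be the set of balls contained in some ball of $S$. The complement of $U_S$ is a down-set, and
the centers of the balls of $U_S$ form a bounded set.

\begin{proposition}\label{LLN}
Under any $\mu\in\MM(\CC)$ each down-set $\DD$ almost surely has a frequency
$\phi(\DD)=\lim_{t\to\infty}|A_t\cap\DD|/t$. The measures $m_{A_t}$ converge almost surely to a
random $m_\infty\in\Prob(\Sigma)$, and
\begin{equation}\label{sandwich}
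m_\infty(O)\le\phi(\DD_O)\le m_\infty(\overline O).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{binom} the process $|A_t\cap\DD|/t$ is a nonnegative reversed submartingale, so it
converges. By \eqref{first}, $\E\,\phi(\CC\setminus U_S)\le\mu(x_1\notin S)$. This tends to zero as
$S$ increases to the set of all minimal elements. Hence $m_{A_t}$ is almost surely tight as
$t\to\infty$.

Let $O$ range over the finite unions of sets from a countable base of bounded open sets. By
\eqref{LF}, every limit point of $m_{A_t}$ satisfies \eqref{sandwich} for all such $O$. So any two
limit points satisfy $m'(O)\le m''(\overline O)$. It follows that $m'\le m''$ on compact sets, and
therefore $m'=m''$.
\end{proof}

The next lemma is the only way in which the limit distribution will enter the proof of uniqueness.

\begin{lemma}\label{rate}
Let $\mu$ have limit distribution $m$, and let $F\subset\Sigma$ be closed. In every state that the
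chain $(A_t)$ can reach, the total birth rate of the balls contained in $F$ is at most $m(F)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of these balls; its complement is a down-set. Condition on the event
$\{x_1,\dots,x_k\}=\nu$, assumed to have positive probability. Given also
$\{x_1,\dots,x_n\}=\lambda$, the element $x_{k+1}$ is the first term of a uniform linear extension of
$\lambda\setminus\nu$. By \eqref{first} it lies in $U$ with probability at most
$|\lambda\cap U|/(n-k)$. The upper limit of this ratio as $n\to\infty$ is almost surely at most
$m(F)$. Taking expectations finishes the proof.
\end{proof}

\section{The strict contraction}
\label{S_strict}

We now improve Lemma \ref{contract}, again for an arbitrary causal set. For $y$ addable to $\nu$ put
$$\gamma(\nu,y)=\E\Big[1-\max_{x\prec y}f_\nu(x)\Big]=\frac{e(\nu+y)}{(|\nu|+1)\,e(\nu)},$$
where an empty maximum is zero. Classifying the linear extensions of $\lambda$ by their last element
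gives
\begin{equation}\label{gammasum}
\sum_{y\text{ maximal in }\lambda}\frac1{\gamma(\lambda\setminus\{y\},y)}=|\lambda|.
\end{equation}

\begin{lemma}\label{onepair}
Let $C\ge1$ and $s=1-1/(4C)$. Suppose that $y$ and $y'$ are addable to $\nu$ and that
$\gamma(\nu,y),\gamma(\nu,y')\ge1/C$. Suppose also that they have a common predecessor $z$ for which
$U=\{x\in\nu:x\succeq z\}$ has at most $C$ elements. Then for every $1$-Lipschitz $g$
$$K_sg(\nu+y)-K_sg(\nu+y')\le2s-(4C)^{-C-2}.$$
\end{lemma}
\begin{proof}
Let $\omega$ denote an order-preserving map $\nu\setminus U\to[0,1)$. Write $\PP_\omega$ and
$\PP^y_\omega$ for the conditional laws of $f_\nu$ and $f_{\nu+y}$ given that their restriction to
$\nu\setminus U$ is $\omega$. On $U$ and on $U\cup\{y\}$ these are laws of the kind considered in
Lemma \ref{mono}, with lower bounds increasing in $\omega$.

Let $h$ be an increasing function on ideals, and let $H(\omega)$ and $H^y(\omega)$ be the
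expectations of $h(\{f\le s\})$ under these two laws. By Lemma \ref{mono}, $H^y\ge H$ and $H^y$ is
decreasing. By the same lemma, $\omega$ is stochastically smaller under $f_{\nu+y}$ than under
$f_\nu$. Therefore
\begin{equation}\label{HH}
K_sh(\nu+y)-K_sh(\nu)\ge\E\big[H^y(\omega)-H(\omega)\big],
\end{equation}
where from now on $\omega$ is the restriction of $f_\nu$.

The function $\gamma_\omega(y)=\E_\omega[1-\max_{x\prec y}f(x)]$ is decreasing in $\omega$, takes
values in $[0,1]$ and has mean at least $1/C$. So it is at least $1/(2C)$ with probability at least
$1/(2C)$. By the FKG inequality the event
$$\mathcal E=\{\gamma_\omega(y)\ge1/(2C),\ \gamma_\omega(y')\ge1/(2C)\}$$
has probability at least $1/(4C^2)$.

Fix $\omega\in\mathcal E$ and put $\alpha=\{\omega\le s\}$. Every $x\prec z$ has
$\omega(x)\le1-1/(2C)<s$, so $z$ is addable to $\alpha$. Let $\Delta h=h(\alpha+z)-h(\alpha)$. If
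$\beta=\{f\le s\}$ does not contain $z$, then $\beta=\alpha$. Thus
$$h(\beta)=h(\beta\cup\{z\})-\Delta h\cdot1(f(z)>s).$$
The first term on the right is increasing in $\beta$, so Lemma \ref{mono}(i) gives
$$H^y(\omega)-H(\omega)\ge\Delta h\,\big(\PP_\omega(f(z)>s)-\PP^y_\omega(f(z)>s)\big).$$
On $\nu$ the law $\PP^y_\omega$ has density $(1-\max_{x\prec y}f(x))/\gamma_\omega(y)$ with respect
to $\PP_\omega$. When $f(z)>s$ this density is at most $2C(1-s)=1/2$. Next, $z$ is the least element
of $U$, so Lemma \ref{mono}(ii) gives $\PP_\omega(f(z)>s)\ge(1-s)^{|U|}\ge(4C)^{-C}$. Together with
\eqref{HH} this yields
$$K_sh(\nu+y)-K_sh(\nu)\ge\tfrac12(4C)^{-C}\,\E[\Delta h;\mathcal E].$$

The same inequality holds for $y'$. Use it with $h=|\cdot|-g$ for $y$ and with $h=|\cdot|+g$ for
$y'$, and add the results. The left sides add up to $2s-K_sg(\nu+y)+K_sg(\nu+y')$, and the two
values of $\Delta h$ add up to $2$. The claim follows.
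\end{proof}

Let $\lambda,\lambda'$ be ideals. We call $(y,y')$ a {\it $C$-pair} if
\begin{itemize}
\item[(i)] $y$ is maximal in $\lambda$ and $y\notin\lambda'$, while $y'$ is maximal in $\lambda'$ and
$y'\notin\lambda$;
\item[(ii)] $y$ and $y'$ have a common predecessor $z$ with
$|\{x\in\lambda\cup\lambda':x\succeq z\}|\le C$.
\end{itemize}
Let $N_C(\lambda,\lambda')$ be the largest number of pairwise disjoint $C$-pairs. It is nondecreasing
in $C$.

\begin{lemma}\label{manypairs}
For every $C\ge1$ there are $s\in(0,1)$ and $\kappa>0$ with the following property. If
$N=N_C(\lambda,\lambda')\ge|\lambda\cup\lambda'|/C$, then for every $1$-Lipschitz $g$
$$K_sg(\lambda)-K_sg(\lambda')\le s|\lambda\triangle\lambda'|-\kappa N .$$
\end{lemma}
\begin{proof}
Take $s=1-1/(64C)$. Let $(y_i,y'_i)$, $i\in[N]=\{1,\dots,N\}$, be disjoint $C$-pairs. All their
members are maximal in $\lambda\cup\lambda'$. For $I\subset[N]$ let $\nu_I$ be obtained from
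$\lambda\cup\lambda'$ by deleting $y_i$ for $i\in I$ and $y'_i$ for $i\notin I$. Then
$$|\lambda\triangle\nu_\emptyset|+2N+|\nu_{[N]}\triangle\lambda'|=|\lambda\triangle\lambda'| .$$
We pass from $\lambda$ to $\nu_\emptyset$, then to $\nu_{[N]}$ by adding the indices to $I$ in a
uniformly random order, and then to $\lambda'$. Lemma \ref{contract} bounds the change of $K_sg$ at
each stage by $s$ times the distance.

Suppose that the $k$th index added is $i$. This step leads from some $\nu+y_i$ to $\nu+y'_i$. Given
the set $I$ before the step, $i$ is uniform among $N-k+1$ indices. Given the set $I$ after the step,
it is uniform among $k$ indices. Since $|\nu_I|\le CN$, identity \eqref{gammasum} gives
$$\E\frac1{\gamma(\nu,y_i)}\le\frac{CN}{N-k+1},\qquad\E\frac1{\gamma(\nu,y'_i)}\le\frac{CN}k .$$
For at least $N/2$ values of $k$ both bounds are at most $4C$. For these $k$, Markov's inequality
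shows that Lemma \ref{onepair} applies, with $16C$ in place of $C$, with probability at least $1/2$.
Summing over the steps and averaging proves the lemma with $\kappa=\frac14(64C)^{-16C-2}$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\mu,\mu'\in\MM(\CC)$. Suppose that for each $\eps>0$ there are a constant $C\ge1$ and
arbitrarily large $T$ such that every coupling of $A_T$ and $A'_T$ satisfies
\begin{equation}\label{key}
\E|A_T\triangle A'_T|\le\eps T+C\,\E N_C(A_T,A'_T).
\end{equation}
Then $\mu=\mu'$.
\end{proposition}
\begin{proof}
Suppose that $w=\lim W(t)/t$ is positive. Take $\eps=w/2$, a large $T$ as in the hypothesis, and an
optimal coupling in \eqref{W}. Then $\E N_C\ge\eta T$ with $\eta=w/(4C)$. Let $\mathcal G$ be the
event that $|A_T|,|A'_T|\le2T$ and $N_C\ge\eta T/2$. Both sizes are Poisson with mean $T$, and
$N_C$ exceeds neither of them. Hence $\E[N_C;\mathcal G]\ge\eta T/4$ for large $T$.

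On $\mathcal G$ we apply Lemma \ref{manypairs} with the constant $\max(C,8/\eta)$, and off
$\mathcal G$ we apply Lemma \ref{contract}. This gives
$$W(sT)\le sW(T)-\kappa\eta T/4$$
with $s$ and $\kappa$ independent of $T$. Dividing by $sT$ and letting $T\to\infty$ we get $w<w$.
So $w=0$, and Corollary \ref{Wmono} applies.
\end{proof}

\section{The geometry of large ideals}
\label{S_geom}

Throughout this section $c>c_*$. Our aim is the following statement.

\begin{proposition}\label{geom}
For almost every $\CC$, any two order-invariant measures with the same limit distribution satisfy
the hypothesis of Proposition {\rm\ref{criterion}}.
\end{proposition}

\paragraph{Random cubes}
We work in conformal charts: the identity for $\mathbb R^d$, the Poincar\'e ball for $\mathbb H^d$,
and stereographic projections for $\mathbb S^d$. They take small balls to Euclidean balls. They also
take the measures $\sinh^{-d-1}r\,dr\,d\sigma$ and $\sin^{-d-1}r\,dr\,d\sigma$ to
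$r^{-d-1}dr\,d\sigma$, since all three express the volume of de Sitter space. So in terms of
Euclidean centers and radii, which we use from now on, the intensity of $\CC$ is
$(c+o(1))\,r^{-d-1}dr\,d\sigma$ as $r\to0$, locally uniformly in the chart.

Fix a countable family of open sets, called {\it windows}, each with compact closure in a chart,
such that $\sup_Om(O)=1$ for every $m\in\Prob(\Sigma)$. On the sphere one can take the complements
of small closed caps around infinitely many poles. Fix $c'\in(c_*,c)$. Since $c'\omega_d>d$, there
is an integer $b>\sqrt d$ with
\begin{equation}\label{choice_b}
b^d\exp\Big(-c'\omega_d\int_{\sqrt d}^b(r-\sqrt d)^d\,r^{-d-1}dr\Big)\le\frac12 .
\end{equation}

Given a window $O$, choose $h_0$ so small that the balls of radius at most $bh_0$ which come within
distance $\sqrt d\,h_0$ of $O$ lie in the chart, and that their intensity is between $c'r^{-d-1}$ and
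$2cr^{-d-1}$. Take the grid of half-open cubes of side $h_0$ and shift it by a uniform vector in
$[0,h_0)^d$, independent of everything else. The cubes of the grid that meet $O$ are the {\it roots}.
Their number is bounded by a constant $n_0$. Divide each root into $b^d$ equal {\it children}, and
continue indefinitely. The word {\it cube} will mean a root or a descendant of a root. A
{\it forest} is a finite set of cubes which contains the parent of each of its non-root members.

A cube of side $h$ is {\it good} if it lies in a ball of $\CC$ with radius in $(h,bh]$, and
{\it bad} otherwise. For a ball $z$ inside a root, let $Q(z)$ be the smallest cube containing $z$.
Given an integer $\ell$, we call $z$ {\it regular} if the side of $Q(z)$ is at most $\ell$ times the
radius of $z$. Let $n(Q)$ be the number of regular balls $z\in\CC$ with $Q(z)=Q$.

A {\it marking} of a forest selects one child of each of its cubes. If the path of $L$ selected
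children starting from $Q$ stays in the forest, we denote its last cube by $Q^*$.

\begin{lemma}\label{animals}
There is a constant $C_0=C_0(c,d)$ with the following property. For all $O$, $\ell$ and $\eps>0$
there are positive integers $K,L$ and an integrable random variable $Z\ge0$, depending on $\CC$ and
the shift, such that for every marked forest $\TT$
\begin{itemize}
\item[\rm(a)] $|\TT|\le C_0\,|\{Q\in\TT: Q\text{ is good}\}|+Z$;
\item[\rm(b)] $\sum_{Q\in\TT}(n(Q)-K)_+\le\eps|\TT|+Z$;
\item[\rm(c)] at most $\eps|\TT|+Z$ regular balls $z\in\CC$ are such that $Q(z)^*$ is defined and its
closure meets the boundary of $z$.
\end{itemize}
\end{lemma}
\begin{proof}
We condition on the shift; all estimates are uniform in it.

(a) Let $X(R)$ be the number of bad children of $R$. Then $X(R)\le b^d$, and $\E X(R)\le1/2$ by
\eqref{choice_b}. Different generations use disjoint ranges of radii and are independent. The cubes
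of one generation split into $4^d$ classes, by their grid coordinates modulo $4$, and within a class
the variables $X(R)$ are independent. By H\"older's inequality there is $\theta>0$ such that for
every set $S$ of cubes of one generation
$$\E\exp\Big(4\theta\sum_{R\in S}X(R)\Big)\le\prod_{R\in S}\big(\E e^{4^{d+1}\theta X(R)}\big)^{4^{-d}}
\le e^{5\theta|S|/2}.$$
Choose $C_0$ so that $(1+e^{(4-C_0)\theta})^{b^d}\le e^{\theta/2}$.

Give weight $e^\theta$ to a bad cube, weight $e^{(1-C_0)\theta}$ to a good cube, and weight $1$ to
every root regardless of its type. The weight of a set of cubes is the product. Among the forests of
depth at most $n$, the largest weight is attained on a {\it saturated} one, which contains all roots
and all bad children of its cubes of generations less than $n$.

For a set $S$ of cubes of generation $k$, let $V_k(S)$ be the expected total weight of its saturated
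continuations through generations $k+1,\dots,n$. We claim that $V_k(S)\le e^{3\theta|S|}$. For $k=n$
we have $V_n=1$. If the claim holds for $k+1$, then summing over the choice of good children gives
$$V_k(S)\le\E\exp\Big(4\theta\sum_{R\in S}X(R)\Big)\cdot\big(1+e^{(4-C_0)\theta}\big)^{b^d|S|}
\le e^{3\theta|S|}.$$
Letting $n\to\infty$, we see that the supremum of the weights of all forests has mean at most
$e^{3\theta n_0}$. Its logarithm is therefore integrable, and (a) follows.

(b), (c) There are at most $2^{n_0}e^{\beta n}$ marked forests with $n$ cubes, where $\beta$ depends
only on $b$ and $d$. Put $\tau=(\beta+2)/\eps$. For a fixed marked forest let $Y$ be the quantity to
be bounded. It is enough to arrange that $\E e^{\tau Y}\le e^{|\TT|}$, since then the sum of
$\E e^{\tau(Y-\eps|\TT|)}$ over all marked forests is finite.

The variables $n(Q)$ are independent and Poisson, with means at most $2c\ell^d$. So in (b) the
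required bound holds for large $K$. In (c), for each center the radius of $z$ is confined to an
interval whose length is at most the diameter of $Q(z)^*$. So $Y$ is Poisson with mean at most
$2c\ell^{d+1}\sqrt d\,b^{-L}|\TT|$, and the bound holds for large $L$.
\end{proof}

By Fubini's theorem, for almost every $\CC$ the average of $Z$ over the shift is finite for all
windows, all $\ell$ and all rational $\eps$. {\it We fix such a $\CC$, satisfying also \eqref{LF}.}
No further exceptional set will be removed in this section. From now on expectations are taken over
the shift and the growth processes.

Applying (a) to the cubes containing a given point shows that every point of $\Sigma$ lies in
infinitely many balls of $\CC$.

Call a cube {\it unlocked} at time $t$ if all balls of $\CC$ that contain it belong to $A_t$. Let
$\TT_t$ be the set of such cubes. It is closed under taking parents. A ball inside a cube can be
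born only after this cube is unlocked. One ball can make at most $(2b)^d$ cubes good, so (a), applied
to the finite subforests of $\TT_t$, gives
\begin{equation}\label{unlocked}
|\TT_t|\le C_0(2b)^d|A_t|+Z .
\end{equation}

\begin{proof}[Proof of Proposition \ref{geom}]
Let $\mu$ and $\mu'$ have limit distribution $m$. For almost every shift the boundaries of all cubes
are $m$-null, so Lemma \ref{rate} applies to finite unions of cubes.

Fix a rational $\eps\in(0,1/2)$, a window with $m(O)>1-\eps$, and an integer $\ell\ge2db/\eps$. Take
$K,L,Z$ from Lemma \ref{animals}. Below we choose an integer $L'$, then a small $\delta>0$, and
finally we let a parameter $a>0$ tend to zero. The time $T$ will satisfy
\begin{equation}\label{aT}
1/a\le\delta T .
\end{equation}
Quantities independent of $a$, such as $\E Z$, are thus $o(T)$. The constants in $O(\cdot)$ depend
only on $c$ and $d$.

\medskip\noindent{\it Step 1. A decomposition of space.}
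A cube $R$ is {\it heavy} if $m(R)\ge a$. A heavy cube $R$ is {\it plain} if it has exactly one heavy
descendant in each of the next $L$ generations, and the last of them, $R^*$, satisfies
$m(R^*)\ge(1-\eps)m(R)$. We claim that
\begin{equation}\label{nonplain}
\text{at most $3L/(\eps a)$ heavy cubes are not plain.}
\end{equation}
Indeed, a family of disjoint heavy cubes has at most $1/a$ members. So at most $2/a$ heavy cubes have
either no heavy child or several, and at most $2L/a$ heavy cubes violate the first condition. Now let
$R_1\supset R_2\supset\cdots$ be the heavy cubes that contain a given point and violate only the
second condition. Then $a\le m(R_{i+L})<(1-\eps)m(R_i)$, whence $\sum_i1/m(R_i)\le L/(\eps a)$.
Integrating this against $m$ shows that there are at most $L/(\eps a)$ such cubes in all.

A {\it bud} is a cube which is not heavy but has a heavy parent. The buds are disjoint. For a heavy
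$R$ let $F(R)$ be the union of the buds in $R$ that lie at most $L$ generations below it. Then
\begin{equation}\label{fringe}
\sum_{R\text{ heavy}}m(F(R))\le L,\qquad\text{and}\quad F(R)=R\setminus R^*\ \text{ for plain }R.
\end{equation}

Consider the descendants of a bud $B$ that lie $L'$ generations below it. Call such a cube
{\it inner} if its distance from the boundary of $B$ is at least $2b$ times its side. The union of
the others is the {\it rim} of $B$. Its width is at most $u=(2b+1)b^{-L'}$ times the side of $B$.

To estimate the mass of the rims, fix a point $\xi$. Let $\varrho$ be the supremum of the $r\ge0$ for
which the open ball of radius $r$ about $\xi$ in the maximum norm has $m$-measure less than $a$. This
number does not depend on the shift. Suppose that $\xi$ lies in the rim of a bud of side $h$. The
parent of the bud is heavy, so $\varrho\le bh$. The bud is not heavy, so $\xi$ is within distance
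$\min(\varrho,uh)$ of a face of the grid of mesh $h$. Summing over the possible sides, we find that
this event has probability at most
$$\sum_{h\ge\varrho/b}2d\min(\varrho/h,u)\le2d\sqrt u\sum_{h\ge\varrho/b}\sqrt{\varrho/h}=O(\sqrt u).$$
We fix $L'$, independently of $a$, so that the expected total $m$-measure of the rims is at
most $\eps$.

A {\it cell} is a maximal good cube contained in an inner cube. The cells are disjoint. By the
definition of inner cubes,
\begin{equation}\label{shelter}
\text{each cell lies in a ball of $\CC$ which is itself contained in the bud of this cell.}
\end{equation}

A {\it core ball} is a regular ball $z\in\CC$ such that $Q(z)$ is plain and $z\supset Q(z)^*$. Its
{\it seat} is $\Gamma(z)=Q(z)^*$. For a ball $z\in\CC$ contained in a cell of positive measure, the
seat $\Gamma(z)$ is this cell. Other balls have no seat. By Lemma \ref{rate}, balls in cells of
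measure zero are never born. All these objects are the same for $\mu$ and $\mu'$.

Consider the balls whose seats contain a given point $\xi$. If $z$ is a core ball among them, then
$Q(z)^*$ is a heavy cube containing $\xi$, and $z$ precedes every ball inside this cube. Thus
\begin{equation}\label{ordered}
\begin{gathered}
\text{$z$ precedes every ball in the cell containing $\xi$, and every ball $z'$}\\
\text{with $\xi\in Q(z')$ and $Q(z')$ at least $L$ generations below $Q(z)$.}
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 2. The choice of time.}
Let $\psi(t)$ be the expected sum of $m(F(R))$ over the heavy cubes $R\in\TT_t$, plus the same
quantity for $\mu'$. This function is nondecreasing, and it is at most $2L$ by \eqref{fringe}. Put
$J=\lceil2L/\eps\rceil$. One of the times $T=\delta^{-j}/a$, $1\le j\le J$, satisfies
\begin{equation}\label{pigeon}
\psi(T)-\psi(\delta T)\le\eps .
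\end{equation}
We fix this $T$. It satisfies \eqref{aT} and $aT\le\delta^{-J}$.

Steps 3 and 4 concern one process at a time, and we write them for $\mu$. Call a heavy cube
{\it early} if it is unlocked at time $\delta T$. A bud, and each cell in it, is early if the parent
of the bud is early. Let $\mathcal S$ consist of
\begin{itemize}
\item[(i)] the early heavy cubes and their descendants in the next $L'+1$ generations;
\item[(ii)] the cubes which lie in an inner cube of an early bud but in no cell.
\end{itemize}
The set $\mathcal S$ is closed under taking parents. The number of cubes in (i) is controlled by
\eqref{unlocked} with $t=\delta T$, and all cubes in (ii) are bad. Every early cell belongs to
$\mathcal S$ or is a child of a cube of $\mathcal S$. So Lemma \ref{animals}(a) gives
\begin{equation}\label{early}
\E|\mathcal S|+\E\,|\{\text{early cells}\}|\le C_1\delta T+o(T),
\end{equation}
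where $C_1$ depends only on $c$, $d$ and $L'$.

\medskip\noindent{\it Step 3. Most balls have seats.}
Let $G_t$ be the set of balls born during $(\delta T,t]$ that are core balls or lie in early cells.
We show that, for small $\delta$ and then small $a$,
\begin{equation}\label{junk}
\E|A_T\setminus G_T|=O(\eps T).
\end{equation}
To this end we discard six classes of balls from $A_T$, each of expected size $O(\eps T)$.

\begin{enumerate}
\item The balls born before time $\delta T$.

\item The balls that do not meet $O$, or lie in a root that is not heavy, or lie in a rim. By Lemma
\ref{rate} their expected number is at most $(\eps+n_0a+\eps)T$.

\item The balls that meet $O$ and are not regular. By \eqref{LF}, all but finitely many balls meeting
$O$ have radius $r\le h_0/\ell$. For such a ball consider the grid with mesh in $(\ell r/b,\ell r]$.
The ball is regular unless this grid cuts it, which happens with probability at most
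$2db/\ell\le\eps$. Recall that the shift is independent of $A_T$.

\item The balls contained in $F(R)$ for a heavy $R$ which is not early. At any time their birth rate
is at most the sum of $m(F(R))$ over the heavy cubes $R\in\TT_T\setminus\TT_{\delta T}$. So
\eqref{pigeon} applies.

\item The regular balls $z$ for which $Q(z)$ belongs to $\mathcal S$ or is heavy and not plain. Let
$\mathcal Q$ be the family of these cubes. Since $Q(z)\in\TT_T$, Lemma \ref{animals}(b) bounds the
number of such balls by $K|\mathcal Q|+\eps|\TT_T|+Z$. Now use \eqref{unlocked}, \eqref{aT},
\eqref{nonplain} and \eqref{early}, and take $\delta$ small.

\item The regular balls $z$ for which $Q(z)$ is plain and the boundary of $z$ meets the closure of
$Q(z)^*$. Add to $\TT_T$ the path from $R$ to $R^*$ for each plain $R\in\TT_T$. Such a path can leave
$\TT_T$ only through a heavy cube outside $\TT_T$ whose parent is in $\TT_T$. These cubes are
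disjoint, so there are at most $1/a$ of them. After that the path follows unique heavy children, so
at most $L/a$ cubes are added. Mark the enlarged forest by selecting the unique heavy child wherever
there is one, and apply Lemma \ref{animals}(c).
\end{enumerate}

Let $z\in A_T$ belong to none of these classes. Then $z$ is regular and lies in a heavy root. Suppose
that $R=Q(z)$ is heavy. Then $R$ is plain and not early, by class 5. By classes 4 and 6, the ball $z$
is not contained in $R\setminus R^*$ and its boundary misses the closure of $R^*$. So $z$ is a core
ball. If $Q(z)$ is not heavy, it lies in a bud, which is early by class 4. By classes 2 and 5 it lies
in a cell of this bud. In both cases $z\in G_T$, which proves \eqref{junk}.

\medskip\noindent{\it Step 4. A clock at each boundary point.}
For a finite set $A$ of balls define
$$\Theta_A(\xi)=\sum_{z\in A\text{ with a seat}}\frac{1(\xi\in\Gamma(z))}{m(\Gamma(z))}.$$
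Then $\int\Theta_A\,dm$ is the number of balls of $A$ that have seats. We claim that
\begin{equation}\label{clock}
\E\int|\Theta_{A_T}-T|\,dm=O(\eps T).
\end{equation}

Fix $\xi$, and condition on the shift and on the history up to time $\delta T$. We first check that
the compensator of $\Theta_{G_t}(\xi)$ grows at rate at most $(1-\eps)^{-2}$. Consider the addable
balls whose seats contain $\xi$. If none is a core ball, they all lie in one cell, and the rate is at
most $1$ by Lemma \ref{rate}. Otherwise choose a core ball $z$ among them with the largest cube
$R=Q(z)$. Addable balls are incomparable. So by \eqref{ordered} each of the balls $z'$ under
consideration is a core ball with $R^*\subset Q(z')\subset R$, and
$$m(\Gamma(z'))\ge(1-\eps)\,m(Q(z'))\ge(1-\eps)^2m(R).$$
Their total birth rate is at most $m(R)$, which gives the stated bound.

The martingale part of $\Theta_{G_T}(\xi)$ is a sum of two terms. The term from core balls has jumps
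at most $1/a$, so its variance is at most $4T/a\le4\delta T^2$. The other term is present only when
$\xi$ lies in an early cell $Q$, and its variance is at most $T/m(Q)$. Therefore
$$\E\int\big(\Theta_{G_T}-(1-\eps)^{-2}T\big)_+\,dm\le2\sqrt\delta\,T
+\E\sum_{Q\text{ early cell}}\sqrt{T\,m(Q)} .$$
By the Cauchy--Schwarz inequality and \eqref{early}, the last expectation is at most
$\sqrt{C_1\delta}\,T+o(T)$. So for small $\delta$ we have $\E\int(\Theta_{G_T}-T)_+\,dm=O(\eps T)$.

On the other hand, $\E\int\Theta_{G_T}\,dm=\E|G_T|=T-O(\eps T)$ by \eqref{junk}. Hence the negative
part of $\Theta_{G_T}-T$ obeys the same bound as the positive part. Finally
$\int|\Theta_{A_T}-\Theta_{G_T}|\,dm\le|A_T\setminus G_T|$, and \eqref{clock} follows.

\medskip\noindent{\it Step 5. Comparison of the two processes.}
Take any coupling of $A_T$ and $A'_T$, independent of the shift. Put $A^+=A_T\setminus A'_T$,
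$A^-=A'_T\setminus A_T$ and $\Theta^\pm=\Theta_{A^\pm}$. Then
$$\Theta^++\Theta^-=|\Theta_{A_T}-\Theta_{A'_T}|+2\min(\Theta^+,\Theta^-).$$
Using \eqref{junk} and \eqref{clock} for both processes, we obtain
\begin{equation}\label{minTheta}
\E|A_T\triangle A'_T|\le O(\eps T)+2\,\E\int\min(\Theta^+,\Theta^-)\,dm .
\end{equation}
Every ball of $A^+$ is incomparable with every ball of $A^-$. Suppose that both $\Theta^+(\xi)$ and
$\Theta^-(\xi)$ are positive. By \eqref{ordered}, either all balls contributing to these two sums are
core balls, or they all lie in the cell containing $\xi$.

In the first case \eqref{ordered} also shows that the balls contributing to $\Theta^+(\xi)$ have at
most $2L$ different cubes $Q(z)$. Hence
$$\Theta^+(\xi)\le\frac{2LK}a+\sum_{R\in\TT_T\text{ plain}}(n(R)-K)_+\frac{1(\xi\in R^*)}{m(R^*)} .$$
By Lemma \ref{animals}(b), the integral of the right side is at most $2LK\delta T+\eps|\TT_T|+Z$. Its
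mean is $O(\eps T)$ for small $\delta$. This is the last requirement on $\delta$, and none of the
requirements involves $a$.

For the second case, call a bud {\it mixed} if one of its cells contains balls from both $A^+$ and
$A^-$. Let $k(B)$ be the number of balls of $A_T\cup A'_T$ inside the bud $B$. The second case
contributes to the integral in \eqref{minTheta} at most the sum of $k(B)$ over the mixed buds. By
Lemma \ref{rate}, the number of balls that either process has inside $B$ is dominated by a Poisson
variable with mean $Tm(B)\le\delta^{-J}$. So $\E[k(B)^2\mid\text{shift}]\le4(1+\delta^{-J})Tm(B)$.
With $C=4(1+\delta^{-J})/\eps$ this gives
$$\E\sum_Bk(B)\,1(k(B)>C)\le\eps T .$$

Now let $B$ be a mixed bud with $k(B)\le C$, and let $y\in A^+$ and $y'\in A^-$ lie in one of its
cells. Passing to successors, we may assume that $y$ is maximal in $A_T$ and $y'$ is maximal in
$A'_T$. The ball given by \eqref{shelter} precedes both, and all its successors lie in $B$. So
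$(y,y')$ is a $C$-pair. Different buds give disjoint pairs, and we conclude that
$$\E|A_T\triangle A'_T|\le O(\eps T)+2C\,\E N_C(A_T,A'_T).$$
The constant $C$ does not depend on $a$, and $T\to\infty$ as $a\to0$. Since $\eps$ is arbitrary and
$N_C\le N_{2C}$, this proves \eqref{key}.
\end{proof}

\section{Identification of the Martin boundary}
\label{S_martin}

Let $c>c_*$ and let $\CC$ be as in the previous section. By Propositions \ref{criterion} and
\ref{geom}, there is at most one order-invariant measure with a given limit distribution. The next
proposition supplies existence.

\begin{proposition}\label{exist}
If $|\lambda_n|\to\infty$ and $m_{\lambda_n}\to m\in\Prob(\Sigma)$, then $\mu^{\lambda_n}$ converges
to an order-invariant measure with limit distribution $m$.
\end{proposition}
\begin{proof}
Fix $k$ and a bounded open set $O$. Every point of $\overline O$ lies in more than $k$ balls of
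$\CC$. By compactness, every sufficiently small ball meeting $O$ has at least $k$ predecessors.
Together with \eqref{LF}, this shows that $\DD_O$ contains only finitely many ideals of size $k$.

Put $s=t/|\lambda_n|$. By \eqref{binom},
$$\E|\lambda_n[s]\setminus\DD_O|\le t(1-m(O))+o(1).$$
The size of $\lambda_n[s]$ is asymptotically Poisson with mean $t$, and it is independent of the
linear extension. Taking $t=1$ and $O$ large, we see that the law of $(x_1,\dots,x_k)$ under
$\mu^{\lambda_n}$ is tight.

Let $\mu$ be a subsequential limit. It is order-invariant, and its $A_t$ is the limit in law of
$\lambda_n[t/|\lambda_n|]$ along the subsequence. By \eqref{binom}, $|A_t\cap\DD_O|$ dominates a
Poisson variable with mean $t\,m(O)$. Thus \eqref{sandwich} gives $m_\infty(\overline O)\ge m(O)$
almost surely. As in Proposition \ref{LLN}, this implies $m_\infty=m$. By uniqueness all
subsequential limits coincide.
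\end{proof}

The ideals constructed in Section \ref{S_statement} satisfy the hypothesis of Proposition
\ref{exist}. This proves Theorem \ref{main}(i).

\begin{proof}[Proof of Theorem \ref{martin}]
One direction is Proposition \ref{exist}. Suppose that $\mu^{\lambda_n}$ converges to a probability
measure $\mu$. By \eqref{first},
$$|\lambda_n\setminus U_S|/|\lambda_n|\le\mu^{\lambda_n}(x_1\notin S)\to\mu(x_1\notin S),$$
so the sequence $m_{\lambda_n}$ is tight. Each of its limit points $m$ satisfies $\mu^m=\mu$, by
Proposition \ref{exist}. Since $\mu^m$ determines $m$, the sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii), (iii)} and Corollary \ref{mixture}]
The limit $m_\infty$ is unchanged when finitely many terms of a growth sequence are rearranged. So
for $\mu\in\MM(\CC)$ the conditional law given $m_\infty$ is almost surely order-invariant, and by
(i) it equals $\mu^{m_\infty}$. This gives the representation in Corollary \ref{mixture}. In any such
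representation $\Lambda$ is the law of $m_\infty$. If $\mu$ is extreme, this law is a point mass.
Conversely, every component of a convex decomposition of $\mu^m$ has limit distribution $m$, so
$\mu^m$ is extreme.

Both topologies in (ii) are metrizable. Given a sequence $m_n$, Proposition \ref{exist} provides
ideals with $|\lambda_n|\ge n$ such that $m_{\lambda_n}$ is within $1/n$ of $m_n$ and
$\mu^{\lambda_n}$ is within $1/n$ of $\mu^{m_n}$. Theorem \ref{martin} now shows that $m_n\to m$ if
and only if $\mu^{m_n}\to\mu^m$.

For (iii), let $y\in\CC$. If $m(y)>0$, then almost surely infinitely many of the $x_i$ have centers
in a compact subset of $y$. By \eqref{LF} one of them is contained in $y$, so $y$ is born. If
$m(\overline y)=0$, then $y$ is never born, by Lemma \ref{rate}. It remains to note that almost
surely every nonempty open set contains the closure of a ball of $\CC$.
\end{proof}

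\begin{proof}[Proof of Proposition \ref{sharp}]
We use the usual second moment argument for random coverings. Choose $c''>c$ and $u>1$ with
$\chi:=c''u^d\omega_d<d$. Fix a closed Euclidean cube $Q$ in a chart. For small $h$, the balls of
$\CC$ of radius at most $h$ near $Q$ can be embedded in a Poisson process with intensity
$c''r^{-d-1}dr\,d\sigma$. Dilate each ball of this process by the factor $u$ about its center. Let
$V_\eta$ be the compact part of $Q$ not covered by the dilates of the balls with radius in
$[\eta,h]$. Then
$$\PP(\xi\in V_\eta)=(\eta/h)^\chi,\qquad
\PP(\xi,\xi'\in V_\eta)\le(\eta/h)^{2\chi}\max\Big(1,\frac{2uh}{|\xi-\xi'|}\Big)^{\chi}.$$
Since $\chi<d$, the second moment of the volume of $V_\eta$ is at most a constant times its squared
mean. Hence $\bigcap_\eta V_\eta$ is nonempty with positive probability.

So with positive probability some $\xi\in Q$ lies in the closures of only finitely many balls of
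$\CC$. By \eqref{LF} this event does not depend on the balls whose radius exceeds any given positive
number, and therefore it has probability one. If a measure had limit distribution $\delta_\xi$, then
by Lemma \ref{rate} only finitely many balls could be born, which is impossible.
\end{proof}

\section{Two connections}
\label{S_conn}

\paragraph{Records and conical boundaries}
For $\Sigma=\mathbb R$ the balls are intervals. List the intervals of an ideal by their left
endpoints, and let $\pi(j)$ be the rank of the right endpoint of the $j$th one. The minimal elements
of the ideal are then the upper record positions of the permutation $\pi$. Theorem \ref{martin}
gives, in particular, a limit law for the record with which a uniform linear extension begins.

The boundary in \cite{GG} is a cone, whose radial coordinate $p$ is the probability of keeping a
letter in the part of the permutation governed by the base point. A similar cone appears here when
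$\Sigma$ is not compact and mass is allowed to escape. Every sequence $m_{\lambda_n}$ has a
subsequence converging vaguely to some $p\,m$, with $p\in[0,1]$ and $m\in\Prob(\Sigma)$.

\begin{proposition}
Let $c>c_*$. For almost every $\CC$ the following holds. If $|\lambda_n|\to\infty$ and
$m_{\lambda_n}\to p\,m$ vaguely, then $\lambda_n[t/|\lambda_n|]$ converges in law, as a random element
of $\{0,1\}^{\CC}$, to the ideal $A_{pt}$ of the measure $\mu^m$.
\end{proposition}
\begin{proof}
Put $s=t/|\lambda_n|$. By \eqref{binom}, $\E|\lambda_n[s]\cap U_S|\le pt+o(1)$ for each finite $S$.
This settles the case $p=0$.

For $p>0$, let $\nu_n=\lambda_n\cap\DD_{O_n}$, where the balls $O_n$ increase to $\Sigma$ so slowly
that $|\nu_n|/|\lambda_n|\to p$. Then $m_{\nu_n}\to m$, and $\nu_n[s]$ converges in law to $A_{pt}$ by
Theorem \ref{martin}. By Lemma \ref{mono}(i) there is a coupling with $\nu_n[s]\subset\lambda_n[s]$.
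For this coupling
$$\limsup_n\E\big|(\lambda_n[s]\setminus\nu_n[s])\cap U_S\big|\le pt-\E|A_{pt}\cap U_S| .$$
The right side tends to zero as $U_S$ increases to $\CC$.
\end{proof}

\paragraph{Covariant growth}
Fix $c>c_*$ and a measure $m$ with full support. Sample $\CC$, and then sample a growth sequence from
$\mu^m$, which depends measurably on $\CC$ by the construction of Section \ref{S_statement}. Retain
only the partial order induced on the indices $1,2,\dots$. In the resulting process one maximal
element is added at each step, and isomorphic naturally labelled posets on $\{1,\dots,n\}$ have equal
probabilities. This is the discrete general covariance of \cite{RS}. By Theorem \ref{main}(iii) the
process produces a causal set isomorphic to the entire Poisson sample.

Thus covariance is compatible with an exact Poisson discretization of a four-dimensional universe
with positive cosmological constant. By Corollary \ref{mixture}, once the sample is given, the only
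freedom in the order of birth is a random probability measure on the future boundary. The process is
defined through the spacetime, and we do not claim that it satisfies the Bell causality condition
of~\cite{RS}.

\end{document}
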